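\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bbC}{\mathbb{C}}\newcommand{\bbR}{\mathbb{R}}\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbT}{\mathbb{T}}\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbF}{\mathbb{F}}\newcommand{\bbG}{\mathbb{G}}\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\calA}{\mathcal{A}}\newcommand{\calB}{\mathcal{B}}\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}\newcommand{\calG}{\mathcal{G}}\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}\newcommand{\calL}{\mathcal{L}}\newcommand{\calO}{\mathcal{O}}
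\newcommand{\calS}{\mathcal{S}}
\newcommand{\catA}{\mathfrak{A}}\newcommand{\catO}{\mathsf{O}}
\newcommand{\fc}{\mathfrak{c}}\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}\newcommand{\fq}{\mathfrak{q}}
\newcommand{\al}{\alpha}\newcommand{\la}{\lambda}
\newcommand{\lag}{\langle}\newcommand{\rag}{\rangle}
\newcommand{\hW}{\widehat{W}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\RH}{\mathrm{RH}}\newcommand{\KZ}{\mathrm{KZ}}
\DeclareMathOperator{\Mod}{Mod}\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Inv}{Inv}\DeclareMathOperator{\val}{val}\DeclareMathOperator{\divi}{div}

\title[Fourier-Mukai duality for double affine Hecke algebras]
{A Riemann-Hilbert correspondence and a Fourier-Mukai duality for double affine Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The double affine Hecke algebras of two Langlands dual root data are identified by Cherednik's Fourier transform. For $0<|q|<1$ and every Hecke parameter, we show that this transform is a Fourier-Mukai transform: it extends from category $\catO$ to a derived equivalence between the categories of coherent analytic modules, and the kernel is the algebra itself. The main step is a Riemann-Hilbert correspondence for category $\catO$. On passing to elliptic affine Hecke algebras, the equivalence becomes the functor of Zhao and Zhong, as they expected. This determines the monodromy of the quantum affine KZ equations with values in any finite-dimensional module.
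\end{abstract}

\maketitle

\section{Introduction}

The double affine Hecke algebra $\bfH$ of a root datum, introduced by Cherednik \cite{Ch05}, contains the coordinate rings $\bbC[X]$ and $\bbC[Y]$ of two dual tori $\bbT$ and $\bbT^\vee$. Its Fourier transform $\sigma$ identifies it with the algebra $\bfH^L$ of the Langlands dual root datum and exchanges the two tori. When $0<|q|<1$, the tori cover dual abelian varieties $\catA$ and $\catA^\vee$. These carry the elliptic affine Hecke algebras $\calH$ and $\calH^L$ of Ginzburg, Kapranov, and Vasserot \cite{GKV97}, and Zhao and Zhong \cite{ZZ23} constructed a Fourier-Mukai functor $FM$ between their module categories. That paper ends with the expectation that modules over $\bfH$ and over $\calH$ are related, in such a way that $\sigma$ corresponds to $FM$. We prove this for every root datum and every Hecke parameter $t$, together with two theorems about $\bfH$ itself.

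The central notion is that of a coherent analytic module, that is, a coherent sheaf on the complex manifold $\bbT$ with an action of $\bfH$. These form a category $\Mod\bfH^\an$, which is the category of coherent modules over a sheaf of algebras on the projective variety $\catA/W$. Restriction to an asymptotic region of $\bbT$, written $\calF\mapsto\calF_+$, presents $\Mod\calH$ as a quotient of this category (see \S~\ref{sec:an}). The quotient functor is an equivalence for general $t$. At special values it loses information; for example, it kills all finite-dimensional $\bfH$-modules.

Let $\catO$ be the category of finitely generated $\bfH$-modules which are locally finite over $\bbC[X]$. An object $M$ of $\catO$ can be made analytic in either variable. In the variable $X$ one gets a sum of skyscraper sheaves $M^\an$. In the variable $Y$ one gets a system of $q$-difference equations on $\bbT^\vee$ with holomorphic coefficients, which we call $\RH(M)$. Our first main result is that $\RH$ is fully faithful and preserves all $\Ext$ groups (Theorem~\ref{thm:RH}). Its image consists of the modules on which $X$ has discrete spectrum (Corollary~\ref{cor:image}). The second is that $\bfH$, viewed as a vector bundle on $\bbT^\vee\times\bbT$, is the kernel of a derived equivalence $\bbF$ which takes $M^\an$ to $\RH(M)$ (Theorem~\ref{thm:equiv}). We then show that $\bbF$ induces $FM$ (Theorem~\ref{thm:ZZ}). Thus the following diagram commutes:
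\[\xymatrix{
&D^b(\catO)\ar[dl]_-{(-)^\an}\ar[dr]^-{\RH}&\\
D^b(\Mod\bfH^\an)\ar[rr]^-{\bbF}_-{\sim}\ar[d]_{(-)_+}&&D^b(\Mod\bfH^{L,\an})\ar[d]^{(-)_+}\\
D^b(\Mod\calH)\ar[rr]^-{FM}&&D^b(\Mod\calH^L).
}\]
Consequences are drawn in \S~\ref{sec:concl}. In particular, if $|t|=1$ or if no positive power of $t$ lies in $q^\bbZ$, then taking monodromy is an equivalence between $\catO$ and the category of flat $\calH^L$-modules.

The prototype is the description of Fuchsian $q$-difference equations by flat bundles on an elliptic curve \cite{BG96,Sa03,SV02}; its relevance to $\bfH$ was pointed out in \cite{BEG03}. The quantum affine KZ equations and their monodromy are due to Cherednik \cite{Ch92}. Van Meer and Stokman \cite{vMS10} used $\bfH$ to construct a bispectral version of these equations, and found its self-dual series solution. Stokman \cite{St14,St15} computed the connection matrices for principal series. Up to normalization, the series in Lemma~\ref{lem:psi} and formula \eqref{eq:conn} are theirs. We derive both again, because we need an isomorphism of sheaves at every point, including the resonant ones. The reduction in \S~\ref{sec:an} uses the intertwiners of Lusztig \cite{Lu89} and Cherednik. Our monodromy functor is a $q$-analogue of the KZ functors of \cite{GGOR03,VV04}, and $M\mapsto M^\an_+$ is a $q$-analogue of Liu's algebraic KZ functor \cite{Liu22}. The new analytic tool is a functional calculus for the Cherednik operators on holomorphic functions (Lemma~\ref{lem:calc}). It requires no genericity assumption.

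\section{The double affine Hecke algebra}

\subsection{Setup}
Fix a reduced root datum $(\Lambda,\Phi,\Lambda^\vee,\Phi^\vee)$ with $\Lambda$ of rank $n$, simple roots $\Sigma$, and Weyl group $W$. Let $\rho$ and $\rho^\vee$ be the half-sums of the positive roots and coroots. Algebras and categories attached to the dual root datum carry a superscript $L$, and spaces carry a superscript $\vee$. Fix $q,k\in\bbC^*$ with $|q|<1$, and put $t=k^{-2}$. For $m\in\frac12\bbZ$ we write $t^m=k^{-2m}$. Let $\hbar$ be the image of $t$ in $E=\bbC^*/q^\bbZ$, and define $\kappa\in\bbR$ by $|t|=|q|^\kappa$.

Put
\[\bbT=\Hom(\Lambda,\bbC^*),\qquad \catA=\bbT/q^{\Lambda^\vee}=\Lambda^\vee\otimes E,\qquad Z=\catA/W.\]
The character of $\bbT$ given by $\la\in\Lambda$ is $X^\la$, and its value at $x$ is $x^\la$. The group $\hW=\Lambda^\vee\rtimes W$ acts on $V=\Lambda^\vee\otimes\bbR$ and on $\bbT$, where the translation $\tau_\mu$ acts by $x\mapsto q^\mu x$. The action on $\bbT$ is properly discontinuous, with quotient map $\varpi:\bbT\to Z$. The formula $|x^\la|=|q|^{\lag\la,\val x\rag}$ defines an equivariant map $\val:\bbT\to V$. The image of $w\in\hW$ in $W$ is $\bar w$.

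An affine root is an affine function $a=\al+m$ on $V$ with $\al\in\Phi$ and $m\in\bbZ$. We write $\bar a=\al$ and $X^a=q^mX^\al$. The sign of $a$ is its sign on the fundamental alcove $C_0$. Let $a_i$ be the simple affine roots, $s_i$ the corresponding reflections, and $\Omega\subset\hW$ the subgroup of elements of length zero. Put $\Inv(w)=\{a>0\mid w^{-1}a<0\}$.

\subsection{The algebra}
Define
\[c_a=k\,\frac{X^a-t}{X^a-1},\qquad b_a=k-c_a=\frac{k-k^{-1}}{1-X^a},\qquad T_i=b_{a_i}+c_{a_i}s_i.\]
The double affine Hecke algebra $\bfH$ is the subalgebra of $\bbC(\bbT)\rtimes\hW$ generated by $\bbC[X]=\bbC[\bbT]$, the $T_i$, and $\Omega$. We use the following facts from \cite[Chapters 3 and 4]{Mac03}. One has $T_i^{-1}=T_i-k+k^{-1}$ and
\begin{equation}\label{eq:comm}
fT_i-T_i\,s_i(f)=T_if-s_i(f)T_i=\partial_if,\qquad\text{where }\partial_if=b_{a_i}(f-s_if).
\end{equation}
The operator $\partial_i$ preserves holomorphic functions. A reduced expression $w=s_{i_1}\cdots s_{i_l}\omega$ defines $T_w=T_{i_1}\cdots T_{i_l}\omega$. These elements form a basis of $\bfH$ over $\bbC[X]$ on either side, and
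\begin{equation}\label{eq:lead}
T_w=\Big(\prod_{a\in\Inv(w)}c_a\Big)w+\text{terms lower in the Bruhat order}.
\end{equation}
Let $H_W\subset H_Y$ be the subalgebras spanned by the $T_w$ with $w\in W$ and with $w\in\hW$. There is a homomorphism $\mu\mapsto Y^\mu$ from $\Lambda^\vee$ to $H_Y^\times$ with $Y^\mu=T_{\tau_\mu}$ for dominant $\mu$, and multiplication gives
\begin{equation}\label{eq:PBW}
H_Y=\bbC[Y]\otimes H_W,\qquad \bfH=\bbC[Y]\otimes H_W\otimes\bbC[X].
\end{equation}
We write $H_X$ for the subalgebra $H_W\otimes\bbC[X]$.

The first part of the next lemma is the easy half of the residue construction of \cite{GKV97}.

\begin{lemma}\label{lem:res}
\begin{enumerate}
\item Let $h=\sum h_ww\in\bfH$. Then $h_w+h_{s_aw}$ has no pole along $\{X^a=1\}$, and
\[\divi h_w\geq\sum_{a\in\Inv(w)}\{X^a=t\}-\sum_{a>0}\{X^a=1\}.\]
\item For every $w\in\hW$, the element $\prod_{a\in\Inv(w)}(X^a-t)\cdot w$ lies in $\bfH$.
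\end{enumerate}
\end{lemma}
\begin{proof}
(1). The assertion is preserved under specialization of $k$, so we may take $k$ generic and $h=T_v$. Poles occur only along the divisors $\{X^a=1\}$. A general point $x$ of such a divisor has stabilizer $\{1,s_a\}$. Apply $h$ to a function $f$ which vanishes near all points of $\hW x$ except $w^{-1}x$. Taking $w(f)=1$ and $w(f)=X^a$ near $x$, we see that $h_w+h_{s_aw}$ and $(X^a-X^{-a})h_w$ are holomorphic at $x$. The vanishing along $\{X^a=t\}$ follows by induction on the length of $v$. Indeed, the coefficient of $w$ in $T_ih$ is $b_{a_i}h_w+c_{a_i}s_i(h_{s_iw})$, and if $a\in\Inv(w)$ then either $a=a_i$ or $s_ia\in\Inv(s_iw)$.

(2). We have $(X^{a_i}-t)s_i=X^{a_i}-t+k^{-1}(X^{a_i}-1)(T_i-k)$. Multiply these elements along a reduced expression.
\end{proof}

\begin{lemma}\label{lem:sat}
Let $\mu\in\Lambda^\vee$ be dominant and let $u\in W$.
\begin{enumerate}
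\item If $w\leq\tau_{-\mu}$, then $Y^\mu T_uT_w\in\bbC[Y^{\al^\vee}:\al\in\Sigma]\otimes H_W$.
\item We have $Y^\mu T_uY^{-\mu}\in Y^{\mu-u\mu}T_u+\sum_{u'<u}\bbC[Y]T_{u'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $f\in\bbC[Y]$ and $\al_i\in\Sigma$, the Bernstein relation reads
\[T_if-s_i(f)T_i=(k-k^{-1})(f-s_if)/(1-Y^{-\al_i^\vee}).\]
It gives (2). Let $\Pi$ be the set of elements of $-\mu+\bbZ\Phi^\vee$ in the convex hull of $-W\mu$. By the same relation, $B=\bigoplus_{\nu\in\Pi}Y^\nu H_W$ is an $H_W$-bimodule. If $w\leq\tau_{-\mu}$, then $w\in W\tau_\nu W$ for a dominant $\nu\in\Pi$, so $T_w\in H_WY^\nu H_W\subset B$. Finally, $\mu+\nu$ is a sum of simple coroots for every $\nu\in\Pi$.
\end{proof}

\subsection{The Fourier transform}
The duality theorem of Cherednik states that there is an anti-isomorphism $\varphi:\bfH^L\to\bfH$ with
\[\varphi(X^\mu)=Y^{-\mu},\qquad\varphi(T_u)=T_{u^{-1}}\ \ (u\in W),\qquad\varphi(Y^\la)=X^{-\la}.\]
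See \cite[\S\S~3.5, 4.7]{Mac03} for the weight and coweight lattices. The algebra of an arbitrary root datum is a subalgebra of a tensor product of such algebras and a quantum torus, and the general case follows by restriction (see also \cite{Hai06}).

There is also an anti-involution $\iota$ of $\bfH$ which fixes $\bbC[X]$ and sends $T_w$ to $T_{w^{-1}}$. It is given on the twisted group algebra by $\iota(w^{-1})=\prod_{a\in\Inv(w)}(c_a/c_{-a})\cdot w$. The \emph{Fourier transform} is the isomorphism $\sigma=\varphi\circ\iota:\bfH^L\to\bfH$. It is the identity on $H_W$, it takes $H_Y^L$ to $H_X$, and
\begin{equation}\label{eq:sigma}
\sigma(X^\mu)=Y^{-\mu},\qquad\sigma(T_{\tau_{-\la}})=X^{-\la}\quad(\la\text{ dominant}).
\end{equation}
Accordingly we identify $\bbC[Y]$ with $\bbC[\bbT^\vee]$, so that $Y^{-\mu}$ is the function $y\mapsto y^\mu$.

\section{Analytic modules}\label{sec:an}
In this section we define the categories on which the duality acts. Sheaves are taken in the analytic topology.

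\subsection{Module categories}
Call an open neighborhood $U$ of $z\in Z$ \emph{small} if $\varpi^{-1}U=\bigsqcup_{x\in\varpi^{-1}z}U_x$ with $x\in U_x$ and $wU_x=U_{wx}$, and if each of the functions $X^a-1$, $X^a-t$ has a zero on $U_x$ only when it vanishes at $x$. Small neighborhoods exist because these divisors form a locally finite $\hW$-stable family. The characteristic function $e_x$ of $U_x$ is a section of $\varpi_!\calO_\bbT$ over $U$.

By \eqref{eq:comm}, the sheaf
\[\bfH^\an=\varpi_!\calO_\bbT\otimes_{\bbC[X]}\bfH=\bigoplus_w(\varpi_!\calO_\bbT)T_w=\bigoplus_wT_w(\varpi_!\calO_\bbT)\]
is an $\calO_Z$-algebra, and $\iota$ extends to it. It has no unit, and we only consider modules whose stalks are the direct sums of their $e_x$-components. The maps $U_x\to U$ are finite, so such a module is $\varpi_!\calF$ for a unique $\calO_\bbT$-module $\calF$.

\begin{definition}
An \emph{analytic module} is an $\calO_\bbT$-module $\calF$ with an action of $\bfH^\an$ on $\varpi_!\calF$ extending that of $\varpi_!\calO_\bbT$. We write $\Mod\bfH^\an$ for the category of those which are coherent over $\calO_\bbT$.
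\end{definition}

An $\bfH$-module $M$ gives the analytic module $M^\an=\calO_\bbT\otimes_{\bbC[X]}M$, with $\varpi_!M^\an=\bfH^\an\otimes_\bfH M$. For fixed $h\in\bfH$ and $x$, only finitely many of the products $e_xhe_{x'}$ are non-zero. Hence $\bfH$ acts on $\Gamma(\bbT,\calF)$ for every analytic module $\calF$, and $\Gamma(\bbT,-)$ is right adjoint to the exact functor $(-)^\an$.

\begin{lemma}\label{lem:local}
Let $U$ be a small neighborhood of $z$, and let $x,x'\in\varpi^{-1}z$.
\begin{enumerate}
\item The elements $e_xT_we_{x'}$ with $wx'=x$ form a basis of $e_x\bfH^\an e_{x'}$, both over $\calO_{U_x}$ and over $\calO_{U_{x'}}$.
\item Suppose that $w$ preserves the sign of every affine root $a$ with $X^a(x)=t$. Then $we_x$ and $e_xw^{-1}$ are sections of $\bfH^\an$ over $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
Filter $\bfH^\an$ by the length of $w$. In the associated graded bimodule we have $T_wf=w(f)T_w$, which gives (1). Part (2) follows from Lemma~\ref{lem:res}(2) for $w$ and $w^{-1}$, because the factors appearing there are units on $U_{wx}$ and $U_x$ respectively.
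\end{proof}

In the situation of (2) we say that $x$ and $wx$ are \emph{equivalent}. The element $we_x$ then identifies the restrictions of any analytic module to $U_x$ and to $U_{wx}$.

\subsection{Reduction to a coherent algebra}
Let $\calC$ be the finite set of chambers of the arrangement of hyperplanes $\{\al+\kappa=0\}$, $\al\in\Phi$, in $V$. The group $\hW$ acts on $\bbT\times\calC$ by $w(x,\fc)=(wx,\bar w\fc)$. Let $\widetilde\bbT\subset\bbT\times\calC$ be the open set of pairs $(x,\fc)$ with the following property: whenever $X^a(x)=t$, the sign of $a$ equals the sign of $\bar a+\kappa$ on $\fc$.

\begin{lemma}\label{lem:cover}
The set $\widetilde\bbT$ meets every $\hW$-orbit and projects onto $\bbT$.
\end{lemma}
\begin{proof}
If $X^a(x)=t$, then $a(p+\val x)=\bar a(p)+\kappa$ for all $p\in V$. Hence $w^{-1}(x,\fc)\in\widetilde\bbT$ whenever $\fc+\val x$ meets the alcove $wC_0$. Given $x$ and $\fc$, there is such a $w$. Given $x$ and $w=1$, there is such a $\fc$.
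\end{proof}

If $(x,\fc)$ and $w(x,\fc)$ both lie in $\widetilde\bbT$, then Lemma~\ref{lem:local}(2) applies to $x$ and $w$. Therefore the pullback of an analytic module $\calF$ to $\widetilde\bbT$ extends uniquely to a $\hW$-equivariant sheaf on $\bbT\times\calC$. This sheaf descends to $\catA\times\calC$. Let $\calF^\flat$ be its direct image on $Z$.

\begin{prop}\label{prop:morita}
There is a coherent $\calO_Z$-algebra $\calS$ such that $\calF\mapsto\calF^\flat$ is an equivalence between analytic modules and $\calS$-modules. It identifies $\Mod\bfH^\an$ with the category of coherent $\calS$-modules. The same holds for right modules, compatibly with tensor products.
\end{prop}
\begin{proof}
Let $U$ be a small neighborhood of $z$. For each of the finitely many points $j\in\catA\times\calC$ over $z$, choose a lift to $\bbT\times\calC$ and an element of $\hW$ which moves it to a point $(x_j,\fc_j)\in\widetilde\bbT$. Then $\calF^\flat|_U=\bigoplus_je_{x_j}\varpi_!\calF$. This is a module over
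\[\calS|_U=\bigoplus_{j,j'}e_{x_j}\bfH^\an e_{x_{j'}},\]
which is coherent by Lemma~\ref{lem:local}(1). Different choices are related by elements $we_x$, and these compose as in $\hW$. So the algebras $\calS|_U$ glue. Every $x\in\varpi^{-1}z$ is equivalent to some $x_j$, by Lemma~\ref{lem:cover}. Hence the functor is a Morita equivalence over $U$, and therefore over $Z$.
\end{proof}

Since $Z$ is projective, $\calS$ and its coherent modules are algebraic. Resolve by sums of modules $\calS(-d)$ and apply GAGA. This shows that $\Ext$ groups in $\Mod\bfH^\an$ agree with those in the category of all analytic modules.

\begin{lemma}\label{lem:adj}
For any $\bfH$-module $M$ and any $\calF\in D^b(\Mod\bfH^\an)$, we have
\[R\Hom(M^\an,\calF)=R\Hom_\bfH(M,\Gamma(\bbT,\calF)).\]
\end{lemma}
\begin{proof}
Both $\Gamma(\bbT,-)$ and the forgetful functor to $\calO_\bbT$-modules have exact left adjoints. Hence an injective analytic module is flabby, and its global sections form an injective $\bfH$-module. Coherent sheaves on the Stein manifold $\bbT$ have no higher cohomology, and the lemma follows.
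\end{proof}

\subsection{From analytic modules to the GKV algebra}
For $\al\in\Phi$, let $D_\al$ and $D_{\hbar,\al}$ be the preimages of $0$ and $\hbar$ under $\al:\catA\to E$. The elliptic affine Hecke algebra $\calH$ is the sheaf of sums $\sum_{u\in W}h_uu$, with $h_u$ meromorphic on $\catA$, such that $h_u+h_{s_\al u}$ has no pole along $D_\al$ and
\[\divi h_u\geq\sum_{\al\in\Inv(u)}D_{\hbar,\al}-\sum_{\al>0}D_\al.\]
See \cite{GKV97} and \cite[\S~4.2]{ZZ23}. We regard it as an algebra on $Z$, and write $\Mod\calH$ for its category of coherent modules. If $\al>0$ is not in $\Inv(u)$, then $s_\al u>u$. Hence the graded pieces of the Bruhat filtration satisfy
\begin{equation}\label{eq:gr}
\mathrm{gr}_u\calH\subset\calL_u:=\calO_\catA\Big(\sum_{\al\in\Inv(u)}(D_\al-D_{\hbar,\al})\Big),\qquad\calL_u\in\mathrm{Pic}^0(\catA).
\end{equation}

Call $x\in\bbT$ \emph{deep} if $\lag\al,\val x\rag<-|\kappa|$ for all $\al>0$. If $x$ is deep and $X^a(x)\in\{1,t\}$, then $a$ and $\bar a$ have the same sign. So $(x,\fc_+)\in\widetilde\bbT$, where $\fc_+$ is the chamber on which $\al>|\kappa|$ for all $\al>0$. A deep point is equivalent to each of its $W$-translates.

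Let $\calF_+$ be the sheaf on $\catA\times\{\fc_+\}$ constructed above. Its sections are the translation-invariant sections of $\calF$ over the deep region. It is the summand of $\calF^\flat$ cut out by an idempotent $e_+\in\calS$.

\begin{prop}\label{prop:corner}
\begin{enumerate}
\item We have $e_+\calS e_+=\calH$, and \eqref{eq:gr} is an equality in codimension one. In particular, $\calF\mapsto\calF_+$ is a Serre quotient functor $\Mod\bfH^\an\to\Mod\calH$.
\item If $|t|=1$, or if $\hbar$ is not a torsion point, then this functor is an equivalence.
\end{enumerate}
\end{prop}
\begin{proof}
(1). Choose deep lifts $x_j$ of the points $z_j\in\catA$ over $z$. The map $w\mapsto\bar w$ is a bijection from $\{w\mid wx_{j'}=x_j\}$ to $\{u\mid uz_{j'}=z_j\}$. It embeds $e_+\calS e_+$ in the twisted group algebra of $W$, independently of the lifts. Suppose that $wx_{j'}=x_j$ and $X^a(x_j)\in\{1,t\}$. Both points are deep, so $a\in\Inv(w)$ if and only if $\bar a\in\Inv(\bar w)$. Lemma~\ref{lem:res}(1) now gives $e_+\calS e_+\subset\calH$.

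By \eqref{eq:lead}, the basis of Lemma~\ref{lem:local}(1) is triangular, and its diagonal entries generate the sheaves $\calL_u$. Comparing determinants with \eqref{eq:gr}, we see that all these inclusions are equalities in codimension one. Since $e_+\calS e_+$ is locally free on $\catA$ and $\calH$ is torsion-free, they coincide.

(2). It suffices to show that every $x$ is equivalent to a deep point. We claim that the hyperplanes $\{a=0\}$ with $X^a(x)=t$ have a common point. If $|t|=1$, then $\val x$ is one. Otherwise, write $a=\bar a+m_a$. An integral relation $\sum n_a\bar a=0$ gives $q^{\sum n_am_a}=t^{\sum n_a}$. As $\hbar$ is not torsion, it forces $\sum n_am_a=0$. So the equations $a=0$ are consistent.

The region of this arrangement which contains $C_0$ is thus an open cone. It contains alcoves $wC_0$ arbitrarily far from all the hyperplanes $\{\al=\al(\val x)\}$. For such $w$, the point $w^{-1}x$ is equivalent to $x$ and is a $W$-translate of a deep point.
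\end{proof}

\section{The Riemann-Hilbert functor}

\subsection{Category $\catO$}
Recall that $\catO$ consists of the finitely generated $\bfH$-modules which are locally finite over $\bbC[X]$. We write $M=\bigoplus_xM_x$ for the decomposition into generalized weight spaces. The standard module $\Delta(x)=\bfH\otimes_{\bbC[X]}\bbC_x$ is isomorphic to $H_Y$ as a left $H_Y$-module. The algebra $\bbC[X]$ acts triangularly in its basis $T_w$, with weights $wx$.

Every $M\in\catO$ is a quotient of a module with a finite filtration by standard modules. Hence $M$ is finitely generated over $\bbC[Y]$, its weights lie in finitely many $\hW$-orbits, and $\dim M_x$ is bounded. In particular $\catO$ is abelian. The functor $(-)^\an$ identifies $\catO$ with the category of objects of $\Mod\bfH^\an$ which have finite support in $Z$. The inverse is $\calF\mapsto\bigoplus_x\calF_x$; this module is finitely generated because an orbit contains only finitely many equivalence classes.

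The \emph{Riemann-Hilbert functor} is the exact functor
\[\RH:\catO\to\Mod\bfH^{L,\an},\qquad\RH(M)=(\sigma^*M)^\an=\calO_{\bbT^\vee}\otimes_{\bbC[Y]}M.\]

\begin{theorem}\label{thm:RH}
For $M,N\in\catO$ and all $i$, the natural maps
\[\Ext^i(M^\an,N^\an)\longleftarrow\Ext^i_\bfH(M,N)\longrightarrow\Ext^i(\RH(M),\RH(N))\]
are isomorphisms. The functor $\RH:D^b(\catO)\to D^b(\Mod\bfH^{L,\an})$ is fully faithful.
\end{theorem}

Put $\widehat N=\Gamma(\bbT^\vee,\RH(N))$. In words, the theorem says that the operators $X^\la$ acquire no new spectrum when polynomials in $Y$ are replaced by holomorphic functions. To prove it, we let bounded functions of $X$ act on $\widehat N$.

\subsection{A functional calculus}\label{subsec:calc}
In this subsection $N=\Delta(x_0)=H_Y$ and $z=\varpi(x_0)$. Then $\widehat N=\calO(\bbT^\vee)\otimes H_W$ is a Fr\'echet space in which $N$ is dense. The algebra $\bfH=\sigma(\bfH^L)$ acts continuously on it, by \eqref{eq:comm} for the dual root datum.

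Fix a word length on the finitely generated abelian group $\Omega$. For a reduced expression $w=s_{i_1}\cdots s_{i_l}\omega$, put $|w|=l+|\omega|$. Define norms on $N$ by
\[\Big\|\sum_w\gamma_wT_w\Big\|_r=\sum_w|\gamma_w|\,r^{|w|},\qquad r\geq1.\]

\begin{lemma}\label{lem:norms}
The space $\widehat N$ is the completion of $N$ with respect to the family of norms $\|\cdot\|_r$.
\end{lemma}
\begin{proof}
Left multiplication by $T_i$ or by $\omega$ is bounded for $\|\cdot\|_r$. Hence so is left multiplication by each $Y^\mu$, and $\|Y^\mu T_u\|_r\leq C_r^{|\mu|+1}$ for $u\in W$. By the Cauchy estimates, $\|\cdot\|_r$ is dominated by the supremum norm on a compact subset of $\bbT^\vee$.

Conversely, right multiplication by $T_i$ or by $\omega$ is $\bbC[Y]$-linear, so it is given by a matrix of Laurent polynomials. Therefore the supremum norm of $T_w$ on a compact set $B\subset\bbT^\vee$ is at most $C_B^{|w|+1}$.
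\end{proof}

For $x\in\hW x_0$, let $J_x=\calO_{\bbT,x}/\fm_z\calO_{\bbT,x}$, where $\fm_z$ is the maximal ideal of $\calO_{Z,z}$. These finite-dimensional algebras are permuted by $\hW$, and we give them a $\hW$-invariant family of algebra norms. Let $J\subset\prod_xJ_x$ be the algebra of bounded families, with the supremum norm. The ideal $\fm_z$ commutes with $\bfH$ and kills the generator of $N$. Hence $J$ acts on $N=\bigoplus_xN_x$.

\begin{lemma}\label{lem:calc}
There is a constant $C$ such that $\|gv\|_r\leq C\|g\|\,\|v\|_{Cr}$ for all $g\in J$, $v\in N$, and $r\geq1$. In particular, the action of $J$ extends continuously to $\widehat N$.
\end{lemma}
\begin{proof}
The operator $\partial_i$ is $\calO_{Z,z}$-linear, so it acts on $\prod_xJ_x$. We claim that it is bounded on $J$. Consider its component at $x=wx_0$, transport it to $x_0$ by $w^{-1}$, and put $a=w^{-1}a_i$. If $X^a(x_0)=1$, we get the operator $g\mapsto b_a(g-s_ag)$ on $J_{x_0}$. There are only finitely many such $a$. For the remaining roots $a=\al+m$, it suffices to bound the elements
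\[b_a=(k-k^{-1})(1-q^mX^\al)^{-1}\in J_{x_0}.\]
They are bounded because they converge as $m\to\pm\infty$.

Now $gT_\omega=g(\omega x_0)T_\omega$ in $N$. If $w=s_iw_1>w_1$, then \eqref{eq:comm} gives
\[gT_w=T_i\cdot s_i(g)T_{w_1}+(\partial_ig)T_{w_1}.\]
By induction on the length, $gT_w=\sum_{w'\leq w}\gamma_{w'}T_{w'}$ with $\sum|\gamma_{w'}|\leq C^{|w|+1}\|g\|$. Since $|w'|\leq|w|$, the estimate follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:RH}}
Let $X_1,\dots,X_n$ be the characters given by a basis of $\Lambda$. For $x\in\bbT$ and an $\bfH$-module $P$, the complex
\[\mathrm{Kos}(x,P)=R\Hom_\bfH(\Delta(x),P)=R\Hom_{\bbC[X]}(\bbC_x,P)\]
is the Koszul complex of the operators $X_j-X_j(x)$ on $P$. Let $N'$ denote either $\widehat N$ or $\Gamma(\bbT,N^\an)=\prod_{x'}N_{x'}$. We first show that
\begin{equation}\label{eq:kos}
\mathrm{Kos}(x,N)\to\mathrm{Kos}(x,N')
\end{equation}
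is a quasi-isomorphism when $N=\Delta(x_0)$.

The orbit $\hW x_0$ is closed and discrete. So there is $\epsilon>0$ such that each $x'\neq x$ in the orbit satisfies $|X_j(x')-X_j(x)|\geq\epsilon$ for some $j=j(x')$. After transport to $J_{x_0}$, the class of $X_j$ in $J_{x'}$ becomes $X_j(x')(1+\nu)$, where $\nu$ belongs to a fixed finite set of nilpotent elements. The finite geometric series shows that the inverses of $X_{j(x')}-X_{j(x')}(x)$ in $J_{x'}$ are uniformly bounded. Thus there are $g_j\in J$ with
\[\sum_jg_j\,(X_j-X_j(x))=1-e_x,\]
where $e_x=0$ if $x$ is not in the orbit. By Lemma~\ref{lem:calc} and density, $J$ commutes with $\bbC[X]$ on $\widehat N$, and this identity holds there. The same is clear for $N$ and $\prod_{x'}N_{x'}$. Therefore the Koszul complexes of $(1-e_x)N$ and $(1-e_x)N'$ are acyclic. The space $e_xN=N_x$ is finite-dimensional and dense in $e_xN'$, so it equals $e_xN'$. This proves the claim for standard $N$.

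Both sides of \eqref{eq:kos} are exact in $N$ and lie in degrees $0,\dots,n$. Every object of $\catO$ has a left resolution by modules with standard filtrations. By dimension shifting, \eqref{eq:kos} is a quasi-isomorphism for all $N\in\catO$. Resolving $M$ in the same way, we get $\Ext^i_\bfH(M,N)=\Ext^i_\bfH(M,N')$. By Lemma~\ref{lem:adj}, this is the first assertion of the theorem.

By the Artin-Rees lemma, a finitely supported submodule of a coherent $\calS$-module injects into a finitely supported quotient. Hence $(-)^\an$ identifies $D^b(\catO)$ with the full subcategory of finitely supported complexes in $D^b(\Mod\bfH^\an)$. The left isomorphism of the theorem then shows that $\Ext_\catO=\Ext_\bfH$, and the right one gives the second assertion.\qed

\section{Fourier-Mukai transform in steps}

\subsection{The algebra as a kernel}
Let $\bfH^L$ act on $\bfH$ from the left through $\sigma$, and let $\bfH$ act from the right by multiplication. Making this bimodule analytic in both variables gives
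\[\calK=\calO_{\bbT^\vee\times\bbT}\otimes_{\bbC[Y]\otimes\bbC[X]}\bfH.\]
By \eqref{eq:PBW}, this is the trivial bundle with fiber $H_W$. Applying $(-)^\flat$ in each variable, we obtain a coherent $(\calS^L,\calS)$-bimodule $K$ on $Z^\vee\times Z$. Let $p_1$ be the first projection, and define
\[\bbF(\calF)=Rp_{1*}(K\otimes_\calS\calF),\]
where analytic modules are identified with $\calS$-modules by Proposition~\ref{prop:morita}.

\begin{lemma}\label{lem:flat}
The bimodule $K$ is flat over $\calS$ and over $\calS^L$. There is a natural isomorphism $\bbF(M^\an)\cong\RH(M)$ for $M\in D^b(\catO)$.
\end{lemma}
\begin{proof}
Let $R$ be the local ring of $\bbT^\vee\times Z$ at $(y,z)$. For $x\in\varpi^{-1}z$, the local ring of $\bbT^\vee\times\bbT$ at $(y,x)$ is $R\otimes_{\calO_{Z,z}}\calO_{\bbT,x}$. Therefore
\[\bigoplus_{x\in\varpi^{-1}z}\calK_{(y,x)}=R\otimes_{\bbC[Y]\otimes\calO_{Z,z}}\bfH^\an_z.\]
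It follows that $K\otimes_\calS\calF$ corresponds to the sheaf
\[\calO_{\bbT^\vee\times Z}\otimes_{\bbC[Y]\otimes\calO_Z}\varpi_!\calF\]
on $\bbT^\vee\times Z$. This is exact in $\calF$, because $R$ is flat over $\bbC[Y]\otimes\calO_{Z,z}$. Flatness over $\calS^L$ is proved in the same way. If $M\in\catO$ has its weights in $\varpi^{-1}z$, then it is killed by a power of $\fm_z$. For $\calF=M^\an$ the sheaf above is then $\RH(M)$, supported on $\bbT^\vee\times\{z\}$. In particular $K\otimes_\calS M^\an$ has no higher direct images, so $\bbF$ is computed termwise on complexes in $\catO$.
\end{proof}

\begin{theorem}\label{thm:equiv}
The functor $\bbF:D^b(\Mod\bfH^\an)\to D^b(\Mod\bfH^{L,\an})$ is an equivalence, and $\bbF(M^\an)\cong(\sigma^*M)^\an$ for $M\in\catO$.
\end{theorem}
\begin{proof}
We apply Proposition~\ref{prop:crit}. By Lemma~\ref{lem:flat} and Theorem~\ref{thm:RH}, the functor $\bbF$ is fully faithful on finitely supported complexes.

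Let $\bbF'$ be the functor on right modules defined by $K$. Finitely supported right $\calS^L$-modules correspond, through $\sigma$, to finitely generated right $\bfH$-modules which are locally finite over $\bbC[Y]$. By the proof of Lemma~\ref{lem:flat}, $\bbF'$ makes such a module analytic in the variable $X$. The anti-isomorphism $\varphi$ turns these modules into the objects of $\catO^L$ and exchanges $X$ with $Y$. Thus, once right analytic modules are converted into left ones by $\iota$, the functor $\bbF'$ sends $N^\an$ to $\RH(N)$ for $N\in D^b(\catO^L)$. By Theorem~\ref{thm:RH} for the dual root datum, $\bbF'$ is also fully faithful on finitely supported complexes.
\end{proof}

\subsection{From the kernel to the Poincar\'e bundle}
We recall the functor of \cite{ZZ23} in multiplicative coordinates. Let $\bbL$ be the line bundle on $\catA^\vee\times\catA$ whose local sections are the functions $g$ on $\bbT^\vee\times\bbT$ with
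\begin{equation}\label{eq:L}
g(y,q^\mu x)=t^{\lag\rho,\mu\rag}y^\mu g(y,x),\qquad g(q^\la y,x)=t^{-\lag\la,\rho^\vee\rag}x^\la g(y,x).
\end{equation}
It is the Poincar\'e bundle twisted by $\calO(-\hbar\rho^\vee)\boxtimes\calO(\hbar\rho)$. Let $\theta(x)=\prod_{m\geq0}(1-q^mx)(1-q^{m+1}x^{-1})$. For $\al\in\Sigma$, put
\[\fp_\al=\frac{\theta(t)\,\theta(x^\al y^{-\al^\vee})}{\theta(x^\al)\,\theta(ty^{-\al^\vee})},\qquad
\fq_\al=\frac{\theta(y^{\al^\vee})\,\theta(t^{-1}x^\al)}{\theta(x^\al)\,\theta(t^{-1}y^{\al^\vee})}.\]
The dynamical Demazure-Lusztig operator of Rim\'anyi and Weber \cite{RW20} is
\[T_\al^{\mathrm d}(g)=\fp_\al\,g(s_\al y,x)\otimes1+\fq_\al\,g(s_\al y,s_\al x)\otimes s_\al.\]
Away from $D_{\hbar,\al^\vee}$, it takes sections of $\bbL$ to sections of $\bbL\otimes_{\calO_\catA}\calH$. This follows from $\theta(qx)=\theta(x^{-1})=-x^{-1}\theta(x)$; see \cite[\S~4.4]{ZZ23}. Letting $s_\al$ act by $s_\al(g\otimes1)=T^{\mathrm d}_\al(g)$ makes $\bbL\otimes_{\calO_\catA}\calH$ an $(\calH^L,\calH)$-bimodule, a fact which the proof below also recovers. This bimodule is the kernel of the functor of \cite[\S~6.1]{ZZ23}. We write
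\[FM:D^b(\Mod\calH)\to D^b(\Mod\calH^L),\qquad FM(\calG)=Rp_{1*}(\bbL\otimes p_2^*\calG)\]
for its derived version.

\begin{theorem}\label{thm:ZZ}
There is an isomorphism of bimodules $e_+Ke_+\cong\bbL\otimes_{\calO_\catA}\calH$. For $\calF\in D^b(\Mod\bfH^\an)$, it induces a natural isomorphism
\[\bbF(\calF)_+\cong FM(\calF_+).\]
\end{theorem}

The proof occupies the rest of this section. We embed $\bbL$ in $e_+Ke_+$, show that it generates this bimodule freely on either side, and identify the action of $s_\al$. Finally we treat the modules with $\calF_+=0$.

\subsubsection{Step 1}
Sections of $\calK$ are $H_W$-valued functions $f(y,x)$. Introduce the variables $\xi=(x^{-\al})_{\al\in\Sigma}$ and $\eta=(y^{-\al^\vee})_{\al\in\Sigma}$, which are small far inside the deep regions. On meromorphic sections, define
\[U_\mu f=t^{-\lag\rho,\mu\rag}y^{-\mu}\,(f\cdot\tau_{-\mu}),\qquad U'_\la f=t^{\lag\la,\rho^\vee\rag}x^{-\la}\,(\tau_\la\cdot f).\]
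These are actions of $\Lambda^\vee$ and $\Lambda$. They commute, since the same factor $q^{\lag\la,\mu\rag}$ appears in both compositions.

\begin{lemma}\label{lem:psi}
There is a meromorphic section $\psi$ of $\calK$ which is fixed by all $U_\mu$ and $U'_\la$, is a holomorphic function of $(\eta,\xi)$ near $(0,0)$, and takes the value $1\in H_W$ there. It depends continuously on $k$.
\end{lemma}
\begin{proof}
Let $\mu$ be dominant, and let $\tau_\mu=s_{i_1}\cdots s_{i_l}\omega$ be reduced, so that $l=\lag2\rho,\mu\rag$. The roots $\beta_j=s_{i_1}\cdots s_{i_{j-1}}a_{i_j}$ form $\Inv(\tau_\mu)$, and they satisfy $\bar\beta_j<0$. From $s_i=(T_i-b_{a_i})c_{-a_i}^{-1}$ we get
\[(f\cdot\tau_{-\mu})(y,x)=C_\mu(y,x)f(y,q^{-\mu}x),\]
where $C_\mu$ is the matrix of right multiplication on $H_Y$ by
\[\omega^{-1}\,\frac{T_{i_l}-b_{\beta_l}(x)}{c_{-\beta_l}(x)}\cdots\frac{T_{i_1}-b_{\beta_1}(x)}{c_{-\beta_1}(x)}.\]
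This element is a combination of the $T_w$ with $w\leq\tau_{-\mu}$. It is holomorphic at $\xi=0$, where $b_{\beta_j}=k-k^{-1}$ and $c_{-\beta_j}=k$. Its value there is $k^{-l}T_{\tau_\mu}^{-1}=t^{\lag\rho,\mu\rag}Y^{-\mu}$. By Lemma~\ref{lem:sat}(1), the matrix of $U_\mu$ is therefore polynomial in $\eta$ and holomorphic at $\xi=0$. At $\xi=0$ it is the operator $h\mapsto Y^\mu hY^{-\mu}$ on $H_Y$.

For dominant $\la$ we use $s_i=c_{a_i}^{-1}(T_i-b_{a_i})$ in the same way. The matrix of $\tau_\la$ at $\eta=0$ is left multiplication on $H_X$ by $t^{-\lag\la,\rho^\vee\rag}\sigma(T_{\tau_{-\la}}^{-1})$, which is $t^{-\lag\la,\rho^\vee\rag}X^\la$ by \eqref{eq:sigma}. Apply $\varphi$ to Lemma~\ref{lem:sat} for the dual root datum. We find that the matrix of $U'_\la$ is polynomial in $\xi$ and holomorphic at $\eta=0$. At $\eta=0$ it is the operator $h\mapsto X^\la hX^{-\la}$ on $H_X$.

Fix strictly dominant $\mu$ and $\la$, and put $\Xi=U_\mu U'_\la$. On germs at $(\eta,\xi)=0$ we have $\Xi f=A\cdot(f\circ\gamma)$, where $A$ is a holomorphic matrix and $\gamma$ multiplies each variable by a positive power of $q$. By Lemma~\ref{lem:sat}(2), the matrix $A(0)$ is triangular with diagonal $(1,0,\dots,0)$, and it fixes $1$. So its powers are bounded. Since $A(\gamma^mp)-A(0)=O(|q|^m)$, the products $A(p)A(\gamma p)\cdots A(\gamma^mp)$ are uniformly bounded near $0$. It follows that $\Xi^m1$ converges, locally uniformly in $k$, to a fixed germ $\psi$ with $\psi(0)=1$. It also follows that a fixed germ which vanishes at $0$ is zero.

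For dominant $\mu'$ and $\la'$, the germs $U_{\mu'}\psi$ and $U'_{\la'}\psi$ are fixed by $\Xi$ and take the value $1$ at $0$. So they equal $\psi$. The equation $\Xi\psi=\psi$ extends $\psi$ meromorphically to $\bbT^\vee\times\bbT$.
\end{proof}

If $g$ satisfies \eqref{eq:L}, then $g\psi$ is invariant under left and right translations. Thus $g\mapsto g\psi$ is a morphism $\bbL\to e_+Ke_+$. It induces maps
\[\Theta:\bbL\otimes_{\calO_\catA}\calH\to e_+Ke_+,\qquad\Theta':\calH^L\otimes_{\calO_{\catA^\vee}}\bbL\to e_+Ke_+\]
of vector bundles of rank $|W|$ on $\catA^\vee\times\catA$. Here $\calO_{\catA^\vee}$ acts from the left and $\calO_\catA$ from the right.

\subsubsection{Step 2}
\begin{lemma}\label{lem:free}
The maps $\Theta$ and $\Theta'$ are isomorphisms.
\end{lemma}
\begin{proof}
We treat $\Theta$; for $\Theta'$, exchange the two variables.

We first show that the sections $\psi\cdot u$, $u\in W$, are generically independent. The matrix of $U_\mu$ is polynomial in $\eta$ for dominant $\mu$. So the equation $U_\mu\psi=\psi$ shows that $\psi$ is holomorphic at $\eta=0$ for general $x\in\bbT$. Its value $\psi_0(x)\in H_X\otimes_{\bbC[X]}\bbC_x$ is generically non-zero, and $U'_\la\psi=\psi$ gives $X^\la\psi_0(x)=x^\la\psi_0(x)$. Right multiplication by $u$ does not involve $y$, is generically invertible, and commutes with left multiplication on $H_X$. Hence the value of $\psi\cdot u$ at $\eta=0$ is a non-zero vector of weight $ux$. These weights are distinct for general $x$. Therefore $\det\Theta\neq0$.

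Next we show that the determinants of both bundles restrict to elements of $\mathrm{Pic}^0$ on every fiber of either projection of $\catA^\vee\times\catA$. For the source, this follows from Proposition~\ref{prop:corner}(1). For the target, fix a deep $y$. The determinant bundle on $\catA$ has multipliers $\delta_\mu(\xi)=\det C_\mu(y,x)$. For dominant $\mu$ these are holomorphic and non-zero at $\xi=0$. Let $\gamma_\mu$ be the action of $x\mapsto q^{-\mu}x$ on $\xi$. For a fixed strictly dominant $\mu$, the product
\[d(\xi)=\prod_{m\geq0}\delta_\mu(\gamma_\mu^m\xi)/\delta_\mu(0)\]
is, up to a scalar, the only germ with $\delta_\mu\cdot(d\circ\gamma_\mu)=\delta_\mu(0)d$. So $\delta_{\mu'}\cdot(d\circ\gamma_{\mu'})$ is a constant multiple of $d$ for every dominant $\mu'$. In the trivialization given by $d$ the multipliers are constant, as required. The other projection is handled in the same way.

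Consequently, on each fiber, $\det\Theta$ vanishes either identically or nowhere. If it vanished at one point, it would vanish on a fiber of the first projection, and then on all fibers of the second. This contradicts $\det\Theta\neq0$.
\end{proof}

\subsubsection{Step 3}
\begin{lemma}\label{lem:DL}
For $\al\in\Sigma$ we have $s_\al\cdot\Theta(g\otimes1)=\Theta(T^{\mathrm d}_\al(g))$. Equivalently,
\begin{equation}\label{eq:conn}
s_\al\cdot\psi=\fp_\al\psi+(\fq_\al\psi)\cdot s_\al.
\end{equation}
\end{lemma}
\begin{proof}
At a general point, both sides of \eqref{eq:conn} are continuous in $k$. So we may assume that $\hbar\neq0$.

Write $s=s_\al$. Away from $D_{\hbar,\al^\vee}$, both $g\mapsto\Theta^{-1}(s\cdot\Theta(g\otimes1))$ and $T_\al^{\mathrm d}$ are bundle maps $(s\times1)^*\bbL\to\bbL\otimes\calH$. Restrict them to $\{\zeta\}\times\catA$ for general $\zeta\in\catA^\vee$. The source becomes an element of $\mathrm{Pic}^0(\catA)$. By \eqref{eq:gr}, the graded pieces of the target embed in the line bundles $u^*(\bbL_\zeta\otimes\calL_u)$, which are pairwise distinct elements of $\mathrm{Pic}^0(\catA)$. So the space of bundle maps has dimension at most one. Hence there is a rational function $\phi$ on $\catA^\vee$ with
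\[\Theta^{-1}(s\cdot\Theta(g\otimes1))=\phi\,T_\al^{\mathrm d}(g).\]

The isomorphism $\Theta^{-1}\Theta'$ therefore matches the saturated subsheaves of sections which involve only $1$, and also those which involve only $1$ and $s$. So it induces an isomorphism of the quotient line bundles. Let $\beta$ be a local generator of $\calO(D_{\al^\vee}-D_{\hbar,\al^\vee})$, and let $g$ be a local generator of $\bbL$. The generator $\beta s\otimes g$ of the first quotient is sent to
\[\phi\,\beta\,\fq_\al\,g(sy,sx)\otimes s.\]
The function $\beta\fq_\al$ generates $\calO(D_\al-D_{\hbar,\al})$. Hence $\phi$ has no zeros or poles, and it is constant.

Finally, $\beta(s-1)$ is a section of $\calH^L$. So for general $x$ the function
\[\beta\cdot\big(\phi\,\fp_\al\,g(sy,x)-g(y,x)\big)\]
is holomorphic along $\{y^{\al^\vee}=1\}$. On this divisor $\beta$ has a pole, $sy=y$, and $\fp_\al=1$. Thus $\phi=1$.
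\end{proof}

Lemmas~\ref{lem:free} and~\ref{lem:DL} prove the first assertion of Theorem~\ref{thm:ZZ}.

\subsubsection{Step 4}
\begin{lemma}\label{lem:tor}
Let $M\in\catO$. If $M^\an_+=0$, then $M$ is a torsion $\bbC[Y]$-module. If $M$ is a torsion $\bbC[Y]$-module, then $\RH(M)_+=0$.
\end{lemma}
\begin{proof}
If $M^\an_+=0$, then no weight of $M$ is a $W$-translate of a deep point. So every weight $x$ satisfies $|\lag\al,\val x\rag|\leq|\kappa|$ for some root $\al$. Choose a $W$-invariant norm on $V$. A fixed element of $\bfH$ increases $|\val x|$ by a bounded amount. Hence, for $v\in M$, the vectors $Y^\mu v$ with $|\mu|\leq m$ lie in the sum of $O(m^{n-1})$ weight spaces of bounded dimension. They are linearly dependent for large $m$, so $M$ is torsion.

If $M$ is torsion, the support of $\RH(M)$ is a proper Zariski closed subset of $\bbT^\vee$. If it contained a deep point $y$, it would contain the equivalent points $q^{-\la}y$ for all dominant $\la$. These points are Zariski dense. So $\RH(M)_+=0$.
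\end{proof}

Let $\calF$ be a coherent $\calS$-module with $\calF_+=0$. For each $z\in Z$ we have $\calF/\fm_z\calF=M^\an$ for some $M\in\catO$ with $M^\an_+=0$. By Lemmas~\ref{lem:flat} and~\ref{lem:tor}, $e_+K\otimes_\calS(\calF/\fm_z\calF)=0$. Nakayama's lemma gives $e_+K\otimes_\calS\calF=0$.

For arbitrary coherent $\calF$, the kernel and cokernel of $\calS e_+\otimes_\calH\calF_+\to\calF$ are killed by $e_+$. Since $K$ is flat, we obtain
\[e_+K\otimes_\calS\calF\cong e_+Ke_+\otimes_\calH\calF_+\cong\bbL\otimes_{\calO_\catA}\calF_+.\]
Applying $Rp_{1*}$ completes the proof of Theorem~\ref{thm:ZZ}.\qed

\section{Conclusions}\label{sec:concl}

\subsection{The Riemann-Hilbert correspondence}
Let $\calG\in\Mod\bfH^{L,\an}$. The algebra $\bfH$ acts on $\Gamma(\bbT^\vee,\calG)$ through $\sigma^{-1}$. The \emph{spectrum} of $\calG$ is the set of $x\in\bbT$ for which $\mathrm{Kos}(x,\Gamma(\bbT^\vee,\calG))$ is not acyclic.

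\begin{corollary}\label{cor:image}
The spectrum of $\calG$ is the support of $\bbF^{-1}(\calG)$ in $\bbT$. The functor $\RH$ is an equivalence between $\catO$ and the category of coherent analytic $\bfH^L$-modules with discrete spectrum.
\end{corollary}
\begin{proof}
Put $\calF=\bbF^{-1}(\calG)$. By Lemma~\ref{lem:adj} and Theorem~\ref{thm:equiv},
\begin{align*}
\mathrm{Kos}(x,\Gamma(\bbT^\vee,\calG))&=R\Hom(\RH(\Delta(x)),\calG)\\
&=R\Hom(\Delta(x)^\an,\calF)=\mathrm{Kos}(x,\Gamma(\bbT,\calF)).
\end{align*}
Up to a shift, the last complex is the derived fiber of $\calF$ at $x$. This proves the first assertion, and shows that $\RH(M)$ has discrete spectrum. Conversely, if the support of $\calF$ is discrete, then its image in $Z$ is countable and Zariski closed, hence finite. So $\calF=M^\an$ with $M\in D^b(\catO)$, and $\calG=\RH(M)$. Since $\RH$ is exact and faithful, $M$ lies in $\catO$.
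\end{proof}

\subsection{Monodromy of the quantum KZ equations}
For $M\in\catO$, put $\KZ(M)=\RH(M)_+$. To explain the name, let $P$ be a finite-dimensional module over the affine Hecke algebra $H_X$, and let $M=\bfH\otimes_{H_X}P=\bbC[Y]\otimes P$. The equations $\tau_\la f=f$ for a $P$-valued function $f$ on $\bbT^\vee$ are the quantum affine KZ equations of \cite{Ch92}. The sheaf $\KZ(M)$ consists of their solutions in the deep region, and $W$ acts on it by the connection matrices.

Let $\catO_{tor}\subset\catO$ be the subcategory of torsion $\bbC[Y]$-modules. Following \cite{ZZ23}, let $\Mod_{fl}\calH^L$ be the category of $\calH^L$-modules which are homogeneous vector bundles on $\catA^\vee$.

\begin{corollary}\label{cor:KZ}
\begin{enumerate}
\item There is a natural isomorphism $\KZ(M)\cong FM(M^\an_+)$ of $\calH^L$-modules, for all $M\in\catO$.
\item The functor $\KZ$ induces an equivalence $\catO/\catO_{tor}\cong\Mod_{fl}\calH^L$.
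\item If $|t|=1$, or if $\hbar$ is not a torsion point, then $\KZ:\catO\to\Mod_{fl}\calH^L$ is an equivalence, and $\Ext^i_\bfH(M,N)=\Ext^i_{\calH^L}(\KZ(M),\KZ(N))$ for all $i$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (1) combines Theorems~\ref{thm:equiv} and~\ref{thm:ZZ}.

On underlying complexes of sheaves, $FM$ is an equivalence which matches finitely supported sheaves with homogeneous bundles \cite[Theorem~2.2, Example~3.2]{Mu81}. By Theorem~\ref{thm:ZZ}, we therefore have $\calF_+=0$ if and only if $\bbF(\calF)_+=0$. So $\bbF$ induces an equivalence of the Verdier quotients by these subcategories. The bounded derived category of a Serre quotient is the corresponding Verdier quotient \cite[Theorem~3.2]{Mi91}, and the induced functor is $FM$. Hence $FM$ is an equivalence from finitely supported $\calH$-modules to $\Mod_{fl}\calH^L$; compare \cite[\S~6.4]{ZZ23}. By (1) and Lemma~\ref{lem:tor}, the kernel of the quotient functor $M\mapsto M^\an_+$ is $\catO_{tor}$. This proves (2). Part (3) follows from (2), Proposition~\ref{prop:corner}(2), and Theorem~\ref{thm:RH}.
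\end{proof}

Part (1) computes the monodromy from the deep weight spaces of $M$ and the operators $T^{\mathrm d}_\al$. It applies equally when $P$ is resonant or not semisimple.

\appendix
\section{A criterion for derived equivalence}
In this appendix we prove a variant of the spanning class argument of Bondal, Orlov, and Bridgeland \cite{Br99}. It does not assume finite global dimension, which $\calS$ need not have.

Let $\calA$ and $\calB$ be coherent algebras on complex projective varieties $Z_2$ and $Z_1$ respectively. We work in the Zariski topology. Write $D^b(\calA)$ for the bounded derived category of coherent modules, and $D_{fin}$ for the subcategory of complexes with finite support. A coherent $(\calB,\calA)$-bimodule $K$ on $Z_1\times Z_2$, flat on both sides, defines functors
\begin{align*}
\bbF&:D^b(\calA)\to D^b(\calB),&\bbF(F)&=Rp_{1*}(K\otimes_\calA F),\\
\bbF'&:D^b(\calB^{op})\to D^b(\calA^{op}),&\bbF'(G')&=Rp_{2*}(G'\otimes_\calB K).
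\end{align*}

\begin{prop}\label{prop:crit}
If $\bbF$ and $\bbF'$ are fully faithful on $D_{fin}$, then $\bbF$ is an equivalence.
\end{prop}
\begin{proof}
Let $\bbD$ be Grothendieck duality on the underlying variety. It is an anti-equivalence between the bounded derived categories of left and right modules, and it preserves $D_{fin}$. Put $\lag F',F\rag=R\Gamma(F'\otimes^L_\calA F)$, and similarly for $\calB$. Serre duality gives $R\Hom(F,\bbD F')=\lag F',F\rag^*$. The projection formula gives $\lag G',\bbF F\rag=\lag\bbF'G',F\rag$. Hence $\bbG=\bbD\bbF'\bbD$ is right adjoint to $\bbF$, and likewise $\bbD\bbF\bbD$ is right adjoint to $\bbF'$.

We use the following fact.
\begin{itemize}
\item[$(*)$] If $\Hom(D_{fin},F)=0$, or if $\Hom(F,D_{fin})=0$, then $F=0$.
\end{itemize}
For the first case, test against $\calA$ tensored with a Koszul complex at a point of the support of $F$. The second case follows by applying $\bbD$.

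For $G'\in D_{fin}$, the unit of adjunction for $\bbF'$ is an isomorphism at $G'$, by the hypothesis and $(*)$. So $\bbF'$ is bijective on all morphisms with target in $D_{fin}$. By $(*)$ again, $\bbF'$ kills no non-zero object, and hence neither does $\bbG$. It remains to show that $\bbF$ is fully faithful, for then $\bbG$ kills the cone of the counit.

Let $P\in D^b(\calA)$ be perfect. For every simple $\calB$-module $L$, we have $\Hom(\bbF P,L[i])=\Hom(P,\bbG L[i])=0$ for $i\gg0$. So the minimal projective resolutions of the completed stalks of $\bbF P$ are finite, and $\bbF P$ is perfect. Let $P^\dagger=R\mathcal{H}om_\calA(P,\calA)$, so that $\Hom(P,F)^*=\Hom(F,\bbD P^\dagger)$. The dual of the map
\begin{equation}\label{eq:ff}
\Hom(P,F)\to\Hom(\bbF P,\bbF F)
\end{equation}
is a natural transformation $\Hom(F,\bbG\bbD(\bbF P)^\dagger)\to\Hom(F,\bbD P^\dagger)$. By the Yoneda lemma it comes from a morphism in $D^b(\calA)$. The argument given for $\bbF'$ shows that \eqref{eq:ff} is bijective for $F\in D_{fin}$. By $(*)$ the morphism is invertible, so \eqref{eq:ff} is bijective for all $F$.

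Finally, every object of $D^b(\calA)$ receives a map from a perfect complex whose cone lies in arbitrarily negative degrees. To obtain it, truncate a resolution by sums of modules $\calA(-d)$. Since $\bbF$ has bounded amplitude, it is fully faithful.
\end{proof}

\end{document}
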